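\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{statement}[theorem]{Statement}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\CH}{CH}
\newcommand{\Proj}{\mathrm{P}}
\newcommand{\Sh}{\mathrm{S}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\sd}{\mathbin{\triangle}}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

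\begin{document}

\title{Modular ortholattices admitting no states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that there is a simple, finitely generated modular ortholattice
without any state. Thus modularity alone does not provide a lattice effect
algebra with a probability. First, we construct a finite-dimensional
anisotropic space containing a line to which every state assigns a value
below $1/2$. Second, we prove an Amalgamation Theorem for $*$-regular
algebras, which glues two copies of this space so that the two lines become
orthocomplements of each other.
\end{abstract}

\maketitle

\section*{Introduction}

Birkhoff and von Neumann \cite{BvN} proposed modular ortholattices as the
logics of quantum systems. One of their reasons for the modular law was its
link with a priori probability. Later work turned to orthomodular lattices
and to effect algebras \cite{FB}, where probabilities may disappear
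altogether. Greechie \cite{Gr} found a finite orthomodular lattice with no
state, and Rie\v{c}anov\'a \cite{R1} a stateless effect algebra with nine
elements.

Much of the theory of an effect algebra $E$ rests on its set $\Sh(E)$ of sharp
elements. The Triple Representation Theorem of Jen\v{c}a \cite{Je} and of
Niederle and Paseka \cite{NP} recovers an orthocomplete homogeneous $E$ from
its sharp and meager elements, and smearing theorems \cite{R2} carry states
from $\Sh(E)$ to $E$. The existence of a state has to come from a further
hypothesis, and a standard one is modularity. A modular ortholattice of finite
height has its normalized height function. A complete one is a continuous
geometry by Kaplansky's theorem \cite{Ka}, and so has a dimension function.
States also exist on complete atomic modular effect algebras \cite{R3}, and on
Archimedean atomic modular effect algebras that are not ortholattices
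\cite{Pa}. None of these results covers an arbitrary modular ortholattice.
Bruns and Roddy \cite{BR} showed that even a finitely generated one need not
embed into a complete one, but their example consists of subspaces of a Hilbert
space and has many states. We know of no earlier answer to the question whether
Greechie's phenomenon can occur under the modular law.

We show that it can: \emph{there is a simple, finitely generated modular
ortholattice with no state} (Theorem~\ref{main}). The proof has two parts.
First, in Section~\ref{space}, we construct an anisotropic space with a line to
which every state gives a value at most $26/53$. Second, in
Sections~\ref{pairs} and~\ref{amalg}, we prove an Amalgamation Theorem. It
places two copies of the space in one $*$-regular algebra so that the two lines
add up to $1$.

The estimate in Section~\ref{space} uses the descent along great circles known
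from proofs of Gleason's theorem, see \cite{Pi}. The amalgam is a universal
localization in the sense of Cohn and Schofield \cite{Co,Sch}, taken at a family
of mutually orthogonal bricks as in Ringel \cite{Ri}. The passage from two forms
to their pencil comes from the Amer--Brumer theorem and its extension in
\cite{CTL}. The new tool is the notion of a certificate, which keeps the
involution of the localization proper.

\section{Preliminaries and known results}

\begin{definition}[\cite{FB}]
An \emph{effect algebra} is a set $E$ with elements $0\ne1$ and a partial
commutative and associative operation $\oplus$ such that every $x$ has exactly
one $x'$ with $x\oplus x'=1$, and $1\oplus x$ exists only for $x=0$. We put
$x\le y$ if $x\oplus z=y$ for some $z$. A \emph{state} is a map
$m\colon E\to[0,1]$ with $m(1)=1$ and $m(x\oplus y)=m(x)+m(y)$ whenever
$x\oplus y$ exists.
\end{definition}

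Every state is monotone. An element $x$ is \emph{sharp} if $x\wedge x'=0$, and
\emph{meager} if $0$ is the only sharp element below it.

\begin{definition}
A \emph{modular ortholattice} is a bounded modular lattice with $0\neq1$ and an
order-reversing involution $'$ such that $x\wedge x'=0$. It is an effect algebra
with $x\oplus y=x\vee y$ for $x\le y'$.
\end{definition}

Rings have a unit, and homomorphisms preserve it. A matrix $A$ over a ring is
\emph{regular} if $ABA=A$ for some matrix $B$. A ring with involution is
\emph{$*$-regular} if all its elements are regular and $a^*a=0$ implies $a=0$.

\begin{statement}[\cite{vN,Go}]\label{rings}\leavevmode
\begin{enumerate}
\item A matrix is regular if and only if its cokernel is a projective module.
\item The projections $p=p^2=p^*$ of a nonzero $*$-regular ring $R$ form a
modular ortholattice $\Proj(R)$. Here $p'=1-p$, and $p\oplus q=p+q$ exists
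exactly when $pq=0$.
\end{enumerate}
\end{statement}

In particular, states pull back along $*$-homomorphisms.

Throughout, $k$ is an algebraically closed field of characteristic different
from $2$, and involutions are $k$-linear. One may take $k=\mathbb C$. A
\emph{form} is a symmetric bilinear form on a finite-dimensional space, unless
we say otherwise. It is \emph{anisotropic} if $\la x,x\ra=0$ only for $x=0$.
If $V$ is anisotropic, then $\End(V)$ is $*$-regular under the adjoint, and
$\Proj(\End(V))$ is the lattice of subspaces of $V$.

\begin{statement}[\cite{Lam}]\label{forms}
Let $F$ be a field of characteristic different from $2$.
\begin{enumerate}
\item (Witt) All maximal totally isotropic subspaces $\Gamma$ of a nondegenerate
form have the same dimension, the \emph{Witt index}, and $\Gamma^\perp/\Gamma$
is isometric to the anisotropic part of the form. For a nondegenerate
alternating form, every totally isotropic subspace lies in one with
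$\Gamma=\Gamma^\perp$.
\item (Springer) An anisotropic form over $F$ stays anisotropic over every
extension of odd degree.
\item (Springer) If $q$ and $q'$ are anisotropic over $F$, then $q\perp\tau q'$
is anisotropic over $F((\tau))$. A symmetric matrix over $F[[\tau]]$ with
invertible constant term is congruent to that term.
\item (Tsen) Anisotropic forms over $k(\tau)$ have dimension at most $2$.
\end{enumerate}
\end{statement}

The next lemma is a version of a theorem of Colliot-Th\'el\`ene and Levine
\cite{CTL}. We include its short proof.

\begin{lemma}\label{generic}
Let $\varphi_1,\dots,\varphi_r$ be quadratic forms on $F^n$ with no nontrivial
common zero over any extension of $F$ of odd degree. Then $\sum z_l\varphi_l$ is
anisotropic over the rational function field $F(z_1,\dots,z_r)$.
\end{lemma}

\begin{proof}
We may assume $n\ge2$. Let $B\subseteq\mathbb P^{n-1}$ be the common zero locus,
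and let $W\subseteq\mathbb P^{n-1}\times\mathbb A^r$ be the hypersurface
$\sum z_l\varphi_l(x)=0$. The proper map $W\to\mathbb A^r$ gives a degree
homomorphism of Chow groups $\CH_r(W)\to\CH_r(\mathbb A^r)=\mathbb Z$. A
nontrivial zero over $F(z_1,\dots,z_r)$ would give a class of degree $1$.

The part of $W$ over $B$ is $B\times\mathbb A^r$. The part over the complement
of $B$ is a vector bundle of rank $r-1$. Fix an $F$-rational line
$\ell\subseteq\mathbb P^{n-1}$; it is not contained in $B$. By the localization
sequence and homotopy invariance \cite[Propositions 1.8 and 1.9]{Fu}, the group
$\CH_r(W)$ is generated by the classes of $\{b\}\times\mathbb A^r$, for closed
points $b\in B$, and the class of $W\cap(\ell\times\mathbb A^r)$. Their degrees
are $[F(b):F]$ and $2$, and all of these are even.
\end{proof}

\section{A strongly anisotropic space and its states}\label{space}

\begin{definition}
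Let $I$ be a finite nonempty set. An \emph{$I$-space} is a finite-dimensional
space $V$ over a field $K\supseteq k$, with a form $\la\cdot,\cdot\ra$ and an
orthogonal decomposition into nonzero subspaces $V_i$, $i\in I$. For
$J\subseteq I$ we write $V_J$ for the sum of the $V_i$ with $i\in J$.

We call $V$ \emph{strongly anisotropic} if, for all anisotropic forms $q_i$ over
$k(\tau)$, the orthogonal sum of the forms $V_i\otimes q_i$ is anisotropic over
$K(\tau)$. Forms $q_i$ of dimension $0$ are allowed.
\end{definition}

Taking $q_i=\la1\ra$ shows that a strongly anisotropic space is anisotropic.

Let $G$ be the directed graph with the eight vertices
$u_1,u_2,u_3,w_1,w_2,w_3,w_4,v$ and the arrows
\[
u_i\to w_1\quad(i=1,2,3),\qquad w_1\to w_2,\qquad
w_2\to w_3\to v,\qquad w_2\to w_4\to v .
\]
Call two distinct vertices \emph{adjacent} if they are joined by an arrow or if
both are among $u_1,u_2,u_3$. Take disjoint copies $G_1,\dots,G_{27}$ of $G$.
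Let $K$ be the field of rational functions over $k$ in the following
indeterminates:
\begin{itemize}
\item $a$ and $\lambda_1,\dots,\lambda_{27}$;
\item $s_\alpha$, for every vertex $\alpha$ that is not a copy of $v$;
\item $s_{\alpha\beta}=s_{\beta\alpha}$, for every two distinct nonadjacent
vertices of the same copy.
\end{itemize}
Let $V$ be the $K$-space whose basis consists of a vector $e$ and all the
vertices, and let $Q_l$ be the span of $G_l$. We declare $Ke,Q_1,\dots,Q_{27}$
mutually orthogonal and put $\la e,e\ra=a$. Inside $Q_l$, with
$\lambda=\lambda_l$, we put
\begin{align*}
\la v,v\ra&=-a/\lambda, &
\la\alpha,\alpha\ra&=s_\alpha &&\text{for }\alpha\ne v,\\
\la u_i,u_{i'}\ra&=-a\ \ (i\ne i'), &
\la\alpha,\beta\ra&=s_\alpha &&\text{for arrows $\alpha\to\beta$ with $\alpha\ne w_4$},\\
\la w_4,v\ra&=s_{w_4}/\lambda, &
\la\alpha,\beta\ra&=s_{\alpha\beta} &&\text{for distinct nonadjacent }\alpha,\beta .
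\end{align*}
With $V_1=Ke$ and $V_2=Q_1\perp\dots\perp Q_{27}$ this is a $\{1,2\}$-space of
dimension $217$.

\begin{proposition}\label{strong}
The space $V$ is strongly anisotropic.
\end{proposition}

\begin{proof}
Let $q_1,q_2$ be anisotropic over $k(\tau)$, and let
$F=k(\tau)(\lambda_1,\dots,\lambda_{27})$. A vector of
$(V_1\otimes q_1)\perp(V_2\otimes q_2)$ is a family $(x,(y_\alpha))$, with $x$ in
the space of $q_1$ and each $y_\alpha$ in the space of $q_2$. Its square is
\[
a\,q_1(x,x)+\sum_{\alpha,\beta}\la\alpha,\beta\ra\,q_2(y_\alpha,y_\beta).
\]
This is a linear combination of $a$, the $s_\alpha$ and the $s_{\alpha\beta}$,
whose coefficients are quadratic forms over $F$. Let $(x,(y_\alpha))$ be a common
zero of the coefficients over an extension $F'$ of $F$ of odd degree. By
Lemma~\ref{generic} it suffices to show that it is trivial. By
Statement~\ref{forms}, $q_2$ is anisotropic over $F'$ and has dimension at most
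$2$.

Fix a copy of $G$. The coefficient of $s_{\alpha\beta}$ shows that $y_\alpha$ and
$y_\beta$ are orthogonal for distinct nonadjacent $\alpha,\beta$. The coefficient
of $s_\alpha$ expresses $q_2(y_\alpha,y_\alpha)$ as a linear combination of the
values $q_2(y_\alpha,y_\beta)$ with $\alpha\to\beta$. Hence
\begin{equation}\label{succ}
\text{if $\alpha\ne v$ and $y_\alpha\ne0$, then $y_\beta\ne0$ for some arrow
$\alpha\to\beta$.}
\end{equation}
If $y_{u_i}\ne0$, then \eqref{succ} gives $y_{w_2}\ne0$ and $y_v\ne0$. These are
three pairwise orthogonal nonzero vectors in an anisotropic space of dimension at
most $2$, which is impossible. So all $y_{u_i}$ vanish, in every copy.

Write $v_l$ for the copy of $v$ in $G_l$. The coefficient of $a$ now gives
\[
q_1(x,x)-\sum_l\lambda_l^{-1}q_2(y_{v_l},y_{v_l})=0 .
\]
The form on the left is anisotropic over $F$ by repeated use of
Statement~\ref{forms}(iii), and hence over $F'$. Thus $x=0$ and all $y_{v_l}=0$.
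By \eqref{succ}, all $y_\alpha$ vanish.
\end{proof}

\begin{proposition}\label{bound}
Every state $m$ on the lattice of subspaces of $V$ satisfies $m(Ke)\le26/53$.
\end{proposition}

\begin{proof}
Fix $l$. Put $\mu=m(Ke)$, $\varepsilon=m(Q_l)$, $\lambda=\lambda_l$, and
$f(x)=m(K(e+x))$ for $x\in Q_l$.

Let $x,y\in Q_l$ satisfy $\la x,y\ra=\la x,x\ra$. Then $y-x$ is orthogonal to
$e+x$, and $e+y\in K(e+x)+K(y-x)$. Hence $f(y)\le f(x)+\varepsilon$. Apply this
along the sequences $u_i,w_1,w_2,w_3,v$ and $u_i,w_1,w_2,w_4,\lambda v$. We get
\[
f(v)\le f(u_i)+4\varepsilon,\qquad f(\lambda v)\le f(u_i)+4\varepsilon .
\]
The vectors $e+v$ and $e+\lambda v$ are orthogonal, and their span contains $e$.
Therefore
\[
\mu\le f(v)+f(\lambda v)\le 2f(u_i)+8\varepsilon\qquad(i=1,2,3).
\]
The three vectors $e+u_i$ are pairwise orthogonal and lie in $Ke+Q_l$, so
$\sum_i f(u_i)\le\mu+\varepsilon$. It follows that
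$3\mu\le2(\mu+\varepsilon)+24\varepsilon$, that is, $\mu\le26\,m(Q_l)$. Summing
over $l$ gives $27\mu\le26(1-\mu)$.
\end{proof}

\section{Pairs of subspaces and their certificates}\label{pairs}

In this section and the next, $V^1$ and $V^2$ are strongly anisotropic $I$-spaces
over fields $K_1$ and $K_2$. The letter $j$ ranges over $\{1,2\}$, and
$d^j_i=\dim V^j_i$.

Let $\Lambda=k^I$, with primitive idempotents $p_i$. A \emph{graded space} is a
finite-dimensional $\Lambda$-module $U=\bigoplus U_i$, where $U_i=p_iU$. All
maps, subspaces and bilinear forms of graded spaces are understood to be graded.
Thus a bilinear form on $U$ is a $\Lambda$-linear map from $U$ to its dual $U^*$.
We denote the transpose of a map $P$ by $P^T$. To avoid proper classes, we choose
homogeneous bases and represent graded spaces by spaces $k^n$ with labelled
coordinates. We identify $U^{**}$ with $U$.

Put $U\otimes V^j=\bigoplus_iU_i\otimes_kV^j_i$. This $K_j$-space is paired with
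$U^*\otimes V^j$, and $X^\perp\subseteq U^*\otimes V^j$ denotes the annihilator
of a subspace $X\subseteq U\otimes V^j$. Maps and bilinear forms on $U$ induce
maps and bilinear forms on $U\otimes V^j$, which we denote by the same letters.

\begin{definition}
A \emph{pair} $t=(U;X_1,X_2)$ consists of a graded space $U$ and $K_j$-subspaces
$X_j\subseteq U\otimes V^j$. Its \emph{size} is $\dim_kU$, and its \emph{dual} is
$t^\perp=(U^*;X_1^\perp,X_2^\perp)$. A \emph{morphism} from $t$ to
$(W;Y_1,Y_2)$ is a map $P\colon U\to W$ with $PX_j\subseteq Y_j$ for both $j$.
\end{definition}

A map $P$ is a morphism $t\to s$ if and only if $P^T$ is a morphism
$s^\perp\to t^\perp$. A bijective morphism is an isomorphism exactly when it
preserves $\dim X_1$ and $\dim X_2$. A morphism $t\to t^\perp$ is a bilinear form
on $U$, not necessarily symmetric, that vanishes on $X_1$ and on $X_2$. Its
symmetric and skew-symmetric parts are again such morphisms. For a map $P$ on
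$U$, the \emph{image} of $t$ is the pair $Pt=(PU;PX_1,PX_2)$.

For a graded space $U$ and $J\subseteq I$, let $[i\in J]$ be $1$ if $i\in J$ and
$0$ otherwise, and put
\[
b_i=\dim U_i,\qquad O=\{i\in I\mid b_i\text{ is odd}\},\qquad
\nu_i(J)=\Bigl\lfloor\frac{b_i+[i\in J]}{2}\Bigr\rfloor .
\]
We write $\sd$ for symmetric difference.

\begin{observation}\label{witt}
Let $\beta$ be a nondegenerate form on $U$. Then $(U\otimes V^j,\beta)\perp V^j_J$
has Witt index $\sum_i\nu_i(J)d^j_i$ and anisotropic part $V^j_{J\sd O}$.
\end{observation}

\begin{proof}
This form is the orthogonal sum of the $V^j_i\otimes\psi_i$, where $\psi_i$ is a
nondegenerate form over $k$ of dimension $b_i+[i\in J]$. As $k$ is algebraically
closed, $\psi_i$ is the sum of $\nu_i(J)$ hyperbolic planes and, if
$i\in J\sd O$, one copy of $\la1\ra$. Finally, $V^j$ is anisotropic.
\end{proof}

\begin{definition}
A \emph{certificate} of a pair $t=(U;X_1,X_2)$ consists of a form $\beta$ on $U$,
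a partition $I=J_1\sqcup J_2$ with possibly empty parts, and $K_j$-linear maps
$c_j\colon X_j\to V^j_{J_j}$ such that
\[
\beta(x,y)+\la c_jx,c_jy\ra=0\qquad\text{for all }x,y\in X_j .
\]
Equivalently, the graph $\Gamma_j$ of $c_j$ is totally isotropic in
$(U\otimes V^j,\beta)\perp V^j_{J_j}$. The \emph{rank} of the certificate is the
rank of $\beta$. The certificate is \emph{nondegenerate} if $\beta$ is. It is
\emph{tight} if it is nondegenerate and both $\Gamma_j$ are maximal totally
isotropic.
\end{definition}

By Observation~\ref{witt}, a nondegenerate certificate is tight if and only if
\begin{equation}\label{tight}
\dim X_j=\sum_i\nu_i(J_j)\,d^j_i\qquad(j=1,2).
\end{equation}

\begin{observation}\label{ops}\leavevmode
\begin{enumerate}
\item Certificates pull back along morphisms $P$, with form $P^T\beta P$ and maps
$c_jP$.
\item Every certificate of $t$ is the pullback of a nondegenerate certificate of
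$Pt$, where $P$ is the quotient map by the radical of $\beta$.
\item A nondegenerate certificate of $(U;X_1,X_2)$ extends to a tight certificate
of a pair $(U;Y_1,Y_2)$ with $Y_j\supseteq X_j$.
\end{enumerate}
\end{observation}

\begin{proof}
Part (i) is clear. In (ii), if $x\in X_j$ and $Px=0$, then $\la c_jx,c_jx\ra=0$,
so $c_jx=0$. In (iii), enlarge $\Gamma_j$ to a maximal totally isotropic
subspace. It meets the anisotropic space $V^j_{J_j}$ trivially, so it is a graph.
\end{proof}

The next lemma is the only place where we need more than the anisotropy of $V^1$
and $V^2$.

\begin{lemma}\label{rigid}
Let $t=(U;X_1,X_2)$ have a tight certificate $(\beta,J_j,c_j)$.
\begin{enumerate}
\item The dual $t^\perp$ has a tight certificate.
\item Every nondegenerate certificate $(\gamma,L_j,f_j)$ of $t$ is tight, and
$L_j\cap O=J_j\cap O$.
\item If there is a bijective symmetric or skew-symmetric morphism $t\to t^\perp$,
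then $\dim X_j=\dim X_j^\perp$ for both $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i): Let $Y_j$ be the $\beta$-orthogonal space of $X_j$ in $U\otimes V^j$. Then
$\beta$ is an isomorphism from $(U;Y_1,Y_2)$ to $t^\perp$. For $y\in Y_j$, the
vector $(y,0)$ is orthogonal to $\Gamma_j$. Let $\tilde c_jy$ be its class in
$\Gamma_j^\perp/\Gamma_j\cong V^j_{J_j\sd O}$. The sets $J_j\sd O$ partition $I$,
and $(-\beta,J_j\sd O,\tilde c_j)$ is a certificate of $(U;Y_1,Y_2)$. It is tight
by \eqref{tight}, since $\nu_i(J)+\nu_i(J\sd O)=b_i$.

(ii): Fix $j$. Let $\psi_i$ be the form $\beta+\tau\gamma$ on $U_i$ over
$k(\tau)$, with an orthogonal summand $\la1\ra$ added if $i\in J_j$ and an
orthogonal summand $\la\tau\ra$ added if $i\in L_j$. It is nondegenerate. Let
$n_i$ be its Witt index. Over $k((\tau))$ the Witt index of $\psi_i$ is
$\nu_i(J_j)$, by Statement~\ref{forms}(iii). In the same way, the Witt index of
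$\tau^{-1}\psi_i$ over $k((\tau^{-1}))$ is $\nu_i(L_j)$. Hence
\[
n_i\le\min\{\nu_i(J_j),\nu_i(L_j)\}.
\]
The vectors $(x,c_jx,f_jx)$ with $x\in X_j$ span a totally isotropic subspace of
dimension $\dim X_j$ in the orthogonal sum of the $V^j_i\otimes\psi_i$ over
$K_j(\tau)$. By strong anisotropy, that sum has Witt index $\sum_in_id^j_i$. Thus
\[
\sum_i\nu_i(J_j)\,d^j_i=\dim X_j\le\sum_i\min\{\nu_i(J_j),\nu_i(L_j)\}\,d^j_i .
\]
All $d^j_i$ are positive, so $\nu_i(J_j)\le\nu_i(L_j)$ for all $i$. This means
that $J_j\cap O\subseteq L_j\cap O$. The inclusion holds for both $j$, and both
families partition $O$, so equality holds. Tightness follows from \eqref{tight}.

(iii): If the morphism is skew-symmetric, all $b_i$ are even. If it is symmetric,
it is a certificate with zero maps for every partition of $I$, and (ii) forces
$O=\emptyset$. In both cases \eqref{tight} gives
$\dim X_j=\frac12\dim(U\otimes V^j)$.
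\end{proof}

\begin{definition}
A set $\cS$ of pairs of positive size is \emph{admissible} if it is closed under
duals and
\begin{itemize}
\item[(A1)] every nonzero morphism between members of $\cS$ is an isomorphism;
\item[(A2)] every certificate of positive rank of a member of $\cS$ is tight.
\end{itemize}
The \emph{basic pairs} are $(kp_i;V^1_i,0)$ and $(kp_i;0,V^2_i)$, for $i\in I$.
\end{definition}

The basic pairs form an admissible set. Indeed, the two pairs with index $i$ are
dual to each other, and (A1) is clear. The first of them has the tight
certificate with $\beta=\la-1\ra$, $J_1=\{i\}$ and $c_1$ the identity. So (A2)
follows from Lemma~\ref{rigid}.

\begin{lemma}\label{reduce}
Let $\cS$ be admissible. Let $t=(U;X_1,X_2)$ have a nondegenerate certificate
$(\beta,J_j,c_j)$ and no nonzero morphism to a member of $\cS$. Let $P$ be a
nonzero morphism to $t$ from $s=(W;Y_1,Y_2)\in\cS$.

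Then $P$ is injective and, with $W$ identified with $PW$, there is a
$\beta$-orthogonal decomposition $U=W\oplus\bar U$ with $\bar U\ne0$. Write
$x=x^0+\bar x$ accordingly. The image $\bar t$ of $t$ under the projection onto
$\bar U$ has a nondegenerate certificate whose maps $\bar c_j$ satisfy, for
$x\in X_j$,
\begin{equation}\label{lift}
\bar c_j\bar x=0\quad\Longrightarrow\quad x^0\in Y_j\ \text{ and }\ c_jx=c_jx^0 .
\end{equation}
\end{lemma}

\begin{proof}
Pull the certificate back to $s$. Suppose that $P^T\beta P=0$. Then $c_jP$
vanishes on $Y_j$ by anisotropy, so $\beta(PY_j,X_j)=0$. Hence $P^T\beta$ is a
morphism $t\to s^\perp$. It is nonzero because $\beta$ is nondegenerate, contrary
to the hypothesis.

So the pullback is tight, by (A2). In particular, $P$ is injective and $\beta$ is
nondegenerate on $W$. Let $\bar U$ be the orthogonal complement of $W$. The graph
$\Delta_j$ of $c_j|_{Y_j}$ is maximal totally isotropic in
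$(W\otimes V^j)\perp V^j_{J_j}$. If $\bar U=0$, this gives $X_j=Y_j$ and $t\cong s$,
again contrary to the hypothesis.

Let $O$ be the set of indices $i$ with $\dim W_i$ odd. For $x\in X_j$, the vector
$(x^0,c_jx)$ is orthogonal to $\Delta_j$. Let $\tilde c_jx$ be its class in
$\Delta_j^\perp/\Delta_j\cong V^j_{J_j\sd O}$. For $x,y\in X_j$ we have
\[
\beta(\bar x,\bar y)+\la\tilde c_jx,\tilde c_jy\ra
=\beta(x,y)+\la c_jx,c_jy\ra=0 .
\]
By anisotropy, $\bar x=0$ implies $\tilde c_jx=0$. So
$\bar c_j\bar x=\tilde c_jx$ defines a certificate of $\bar t$, with form
$\beta|_{\bar U}$ and partition $(J_j\sd O)_j$. Finally, $\tilde c_jx=0$ means
that $(x^0,c_jx)\in\Delta_j$, which is \eqref{lift}.
\end{proof}

\begin{proposition}\label{saturate}
There is an admissible set $\cS$ containing the basic pairs such that every pair
of positive size has a nonzero morphism to or from a member of $\cS$.
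\end{proposition}

\begin{proof}
By Zorn's lemma, choose a maximal admissible set $\cS$ containing the basic pairs.
Call a pair \emph{detached} if it has positive size and no nonzero morphism to or
from a member of $\cS$. Suppose that detached pairs exist. Let $n$ be their least
size, and let $\cO$ be the set of detached pairs of size $n$. It is closed under
duals. Note that a pair of positive size is detached if it receives a surjective
morphism from a detached pair and has an injective morphism to a detached pair.

\smallskip
\noindent\emph{Step 1. Every nonzero morphism $P\colon t\to t'$ between members of
$\cO$ is bijective.} Indeed, $Pt$ is detached by the last remark, so it has size
at least $n$.

\smallskip
\noindent\emph{Step 2. If $t\in\cO$ has a certificate of positive rank, then all
such certificates of $t$ are nondegenerate, and some member of $\cO$ has a tight
certificate.} Choose a certificate of $t$ of least positive rank $r$. By
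Observation~\ref{ops}(ii) and (iii), there is a surjective morphism from $t$ to a
pair $t_1$ of size $r$ with a tight certificate. Since $t$ is detached, $t_1$ has
no nonzero morphism to a member of $\cS$.

Suppose that $t_1$ receives a nonzero morphism from a member of $\cS$. Then
Lemma~\ref{reduce} gives a surjective morphism $t_1\to\bar t_1$, where $\bar t_1$
has a nondegenerate certificate and size strictly between $0$ and $r$. Pulling
this certificate back to $t$ contradicts the choice of $r$. So $t_1$ is detached.
Hence $r=n$ and $t_1\in\cO$.

\smallskip
\noindent\emph{Step 3. There is $t\in\cO$ such that $\{t,t^\perp\}$ is
admissible.} Nonzero endomorphisms of members of $\cO$ are bijective by Step~1,
hence isomorphisms. So in (A1) only the morphisms between $t$ and $t^\perp$ need
attention. If there is a nonzero morphism $t\to t^\perp$, then there is a nonzero
symmetric or skew-symmetric one, and it is bijective by Step~1.

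Assume first that some $t\in\cO$ has a tight certificate. Then so does $t^\perp$,
by Lemma~\ref{rigid}(i). Condition (A2) holds for both by Step~2 and
Lemma~\ref{rigid}(ii). If there is a nonzero morphism between $t$ and $t^\perp$
in either direction, then $\dim X_j=\dim X_j^\perp$ by Lemma~\ref{rigid}(iii).
Hence every such morphism is an isomorphism, and (A1) holds.

Assume now that no member of $\cO$ has a tight certificate. By Step~2, none has a
certificate of positive rank, so (A2) is void on $\cO$. Take
$t=(U;X_1,X_2)\in\cO$. If there is no nonzero morphism between $t$ and $t^\perp$,
we are done. Otherwise we may assume that there is a bijective symmetric or
skew-symmetric morphism $\gamma\colon t\to t^\perp$. It is skew-symmetric, since a
symmetric one would be a certificate. So $\gamma$ induces nondegenerate
alternating forms on the spaces $U\otimes V^j$. Enlarge each $X_j$ to a subspace
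$Y_j$ with $\gamma Y_j=Y_j^\perp$, and put $t_1=(U;Y_1,Y_2)$. The identity
$t\to t_1$ and $\gamma\colon t_1\to t^\perp$ are bijective morphisms, so
$t_1\in\cO$. As $t_1\cong t_1^\perp$, the set $\{t_1,t_1^\perp\}$ is admissible.

\smallskip
The pairs found in Step~3 are detached, so adding them to $\cS$ gives a larger
admissible set. This contradicts maximality.
\end{proof}

\section{Amalgamation Theorem and modular ortholattices without states}
\label{amalg}

Put $C_j=\End_{K_j}(V^j)$, with the adjoint as involution. We regard $\Lambda$ as
a subalgebra of each $C_j$, identifying $p_i$ with the orthogonal projection onto
$V^j_i$. We prove the following theorem.

\medskip
\noindent\textbf{Amalgamation Theorem.}
\emph{Let $V^1$ and $V^2$ be strongly anisotropic $I$-spaces. There are a
$*$-regular $k$-algebra $R$ and injective $*$-homomorphisms of $k$-algebras
$C_1\to R$ and $C_2\to R$ that agree on $\Lambda$.}
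\medskip

Fix $\cS$ as in Proposition~\ref{saturate}. A \emph{$(C_1,C_2)$-algebra} is a
$k$-algebra $R$ with homomorphisms from $C_1$ and $C_2$ that agree on $\Lambda$.
For a graded space $U$ put $U_R=U\otimes_\Lambda R$. In a homogeneous basis,
$U_R=\pi R^n$, where $\pi$ is a diagonal matrix with entries among the $p_i$. If
$R$ has an involution extending those of the $C_j$, then the matrix product
$x^*y$ in dual bases pairs $U_R$ with $U^*_R$.

We have $U_{C_j}=\Hom_{K_j}(V^j,U\otimes V^j)$. So
$X\mapsto\Hom_{K_j}(V^j,X)$ identifies subspaces of $U\otimes V^j$ with right
$C_j$-submodules of $U_{C_j}$, and $K_j$-linear maps with $C_j$-linear maps. It is
compatible with the pairings. We use this identification freely, and write
$XR\subseteq U_R$ for the submodule generated by $X$. Since $C_j$ is semisimple,
$XR\cong X\otimes_{C_j}R$, and this base change is exact. It therefore preserves
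sums, intersections, images, kernels and annihilators. In particular, the maps
$c_j$ of a certificate extend to $R$-linear maps $X_jR\to R$.

For a pair $t=(U;X_1,X_2)$ put
\[
\Ker t=X_1R\cap X_2R,\qquad \Coker t=U_R/(X_1R+X_2R).
\]
We say that $t$ \emph{splits} over $R$ if both modules are zero. Then $g_t$
denotes the projection of $U_R$ onto $X_1R$ along $X_2R$.

Choose idempotent matrices $e_j=\pi e_j\pi$ over $C_j$ with column spaces $X_j$.
Then $t$ splits if and only if there is a matrix $g=\pi g\pi$ over $R$ with
\begin{equation}\label{rel}
ge_1=e_1,\qquad ge_2=0,\qquad e_1g=g,\qquad e_2(\pi-g)=\pi-g,
\end{equation}
and in that case $g=g_t$.

\begin{lemma}\label{nonzero}
There is a nonzero $(C_1,C_2)$-algebra over which all members of $\cS$ split.
\end{lemma}

\begin{proof}
Let $C=C_1\times C_2$, with $\Lambda$ embedded diagonally. Each $t\in\cS$ gives
$n$, $\pi$ and an idempotent matrix $\epsilon=(e_1,e_2)$ over $C$. We consider
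left $C$-modules $M$ with a $\Lambda$-submodule $H$ such that
\begin{equation}\label{indep}
\pi H^n\cap\epsilon M^n=0\qquad\text{for all }t\in\cS .
\end{equation}
We start with $M=C$ and $H=0$.

Suppose that $t\in\cS$ and that $x\in\pi M^n$ is not in $\pi H^n+\epsilon M^n$.
Put $\hat M=M\oplus C^{1\times n}\epsilon$, and let $y\in\hat M^n$ be the column
whose entries are the rows of $\epsilon$. Then $\epsilon y=y$. For a matrix $A$
over $C$, we have $Ay=0$ if and only if $A\epsilon=0$. Let $\hat H$ be spanned
over $k$ by $H$ and the entries of $x+y$. It is a $\Lambda$-submodule, and
$x\in\pi\hat H^n+\epsilon\hat M^n$.

We check \eqref{indep} for $(\hat M,\hat H)$. Let $t'\in\cS$ have data
$n',\pi',\epsilon'$, and let $w\in\pi'\hat H^{n'}\cap\epsilon'\hat M^{n'}$. Write
$w=w_0+P(x+y)$, with $w_0\in\pi'H^{n'}$ and a graded map $P$. The two components
of the equation $(\pi'-\epsilon')w=0$ give
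\[
(\pi'-\epsilon')P\epsilon=0,\qquad w_0+Px\in\epsilon'M^{n'} .
\]
The first says that $P$ is a morphism $t\to t'$. If $P\ne0$, it is an isomorphism
by (A1). Then $P^{-1}w_0+x\in\epsilon M^n$, contrary to the choice of $x$. So
$P=0$, and $w=w_0=0$ by \eqref{indep} for $(M,H)$.

Condition \eqref{indep} passes to unions of chains. Treat all $t$ and $x$ in a
well-ordered sequence, and repeat this process countably many times. We obtain
$M\supseteq C$ and $H$ with $\pi M^n=\pi H^n\oplus\epsilon M^n$ for all $t\in\cS$.

Write $M=M_1\oplus M_2$, where $M_j$ is a $C_j$-module. The basic pairs give
$M=H\oplus M_1=H\oplus M_2$. Hence $N=M/H$ is nonzero and is
$\Lambda$-isomorphic to each $M_j$. It inherits actions of $C_1$ and $C_2$ that
agree on $\Lambda$, and $\pi N^n=e_1N^n\oplus e_2N^n$ for all $t\in\cS$. The
corresponding projections are matrices over $\End_k(N)$ satisfying \eqref{rel}.
\end{proof}

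From now on, $R$ is the universal $(C_1,C_2)$-algebra over which all members of
$\cS$ split. It is generated by $C_1$, $C_2$ and the entries of matrices
$g_t=\pi g_t\pi$, $t\in\cS$, subject to the identification of the two copies of
$\Lambda$ and to \eqref{rel}. By Lemma~\ref{nonzero}, $R\ne0$. The algebras $C_j$
are simple, so they embed into $R$.

The idempotents $\pi-e_j^*$ have column spaces $X_j^\perp$. Taking adjoints turns
\eqref{rel} into the same relations for $\pi-g^*$ and the idempotents
$\pi-e_j^*$. Since $\cS$ is closed under duals, the involutions of $C_1$ and $C_2$
extend to an involution of $R$ with $g_t^*=\pi-g_{t^\perp}$.

The next lemma is the usual linearization argument, cf.~\cite{Co}. We regard
$\Lambda$ itself as a self-dual graded space, with $\Lambda_R=R$.

\begin{lemma}\label{linear}
Every $a\in R$ has the form $a=c\,g_t\,d$, where $t=(U;X_1,X_2)$ splits over $R$
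and $c\colon U\to\Lambda$, $d\colon\Lambda\to U$ are graded maps.
\end{lemma}

\begin{proof}
The elements of this form are closed under sums, by taking direct sums of pairs,
and under multiplication by $\Lambda$ on either side. They include the entries of
all $g_t$, $t\in\cS$. They include every $a\in C_1$, since the pair on $\Lambda^2$
with $X_1=\binom1aC_1$ and $X_2=\binom01C_2$ splits, with projection
$\left(\begin{smallmatrix}1&0\\a&0\end{smallmatrix}\right)$. Exchanging the roles
of the two sides gives the projection
$\left(\begin{smallmatrix}0&0\\-a&1\end{smallmatrix}\right)$ for $a\in C_2$.

It remains to consider products. Let $a=cgd$ and $a'=c'g'd'$ come from
$(U;X_1,X_2)$ and $(U';X_1',X_2')$, and put $B=dc'$. The pair on $U\oplus U'$ with
subspaces $X_1\oplus X_1'$ and $\{(z+Bz',z')\mid z\in X_2,\ z'\in X_2'\}$ splits.
Its projection is
\[
\begin{pmatrix}g&-gB(1-g')\\0&g'\end{pmatrix}.
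\]
So $-cgB(1-g')d'=aa'-a(c'd')$ has the required form. As $c'd'\in\Lambda$, the
same is true of $aa'$.
\end{proof}

\begin{lemma}\label{regular}
For every pair $t$ the module $\Coker t$ is projective. Every element of $R$ is
regular.
\end{lemma}

\begin{proof}
We have $\Coker t\cong(\pi-e_2)R^n/(\pi-e_2)e_1R^n$. So $\Coker t$ is projective
if and only if the matrix $(\pi-e_2)e_1$ is regular. By symmetry, this holds if
and only if $(\pi-e_1)e_2$ is regular. For $t^\perp$, the first of these matrices
is $e_2^*(\pi-e_1^*)=((\pi-e_1)e_2)^*$. Hence $\Coker t$ is projective if and only
if $\Coker t^\perp$ is.

We use induction on the size of $t=(U;X_1,X_2)$, size $0$ being trivial. By
Proposition~\ref{saturate}, after passing to $t^\perp$ if necessary, there is a
nonzero morphism $P\colon s\to t$ with $s\in\cS$. Let $W$ be the image of $P$.
Since $s$ splits, $W_R\subseteq X_1R+X_2R$. Therefore $\Coker t$ is isomorphic to
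the cokernel of the image of $t$ in $U/W$, which has smaller size.

Now let $a=c\,g_t\,d$ as in Lemma~\ref{linear}. Consider the pair on
$U\oplus\Lambda$ with subspaces
\[
Y_1=\{(x,cx)\mid x\in X_1\},\qquad Y_2=(X_2+dC_2)\oplus0 .
\]
The module $Y_1R+Y_2R$ consists of the vectors $(x+z+dr,cx)$ with $x\in X_1R$,
$z\in X_2R$ and $r\in R$. It projects onto $U_R$. The first coordinate vanishes
only if $x=-g_tdr$, so the module meets $0\oplus R$ in $0\oplus aR$. Thus the
cokernel of this pair is $R/aR$. It is projective, and so $a$ is regular.
\end{proof}

\begin{lemma}\label{kernel}
Let $(\beta,J_j,c_j)$ be a certificate of a pair $t$, and let $x\in\Ker t$. Then
$c_1x=c_2x=0$.
\end{lemma}

\begin{proof}
We use induction on the size of $t=(U;X_1,X_2)$, size $0$ being trivial. If
$\beta$ is degenerate, the claim follows from Observation~\ref{ops}(ii) and the
induction hypothesis. So let $\beta$ be nondegenerate.

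Suppose that there is a nonzero morphism $P\colon t\to s$ with $s\in\cS$. Then
$Px\in\Ker s=0$, so $x\in W_R$ for the proper subspace $W=\ker P$ of $U$. Thus $x$
lies in the kernel of the smaller pair on $W$ with subspaces
$X_j\cap(W\otimes V^j)$. The induction hypothesis applies to the restricted
certificate.

Otherwise, by Proposition~\ref{saturate}, $t$ receives a nonzero morphism from
some $s=(W;Y_1,Y_2)\in\cS$, and Lemma~\ref{reduce} applies. We have
$\bar x\in\Ker\bar t$, so $\bar c_1\bar x=\bar c_2\bar x=0$ by induction. The
implication \eqref{lift} is preserved by base change to $R$. Hence $x^0\in Y_jR$
and $c_jx=c_jx^0$ for both $j$. But then $x^0\in\Ker s=0$.
\end{proof}

\begin{lemma}\label{proper}
If $a\in R$ and $a^*a=0$, then $a=0$.
\end{lemma}

\begin{proof}
Write $a=cgd$ as in Lemma~\ref{linear}, where $g=g_t$ and $t=(U;X_1,X_2)$. Put
$Z=X_2+dC_2$. Let $t_1$ be the pair on $U\oplus U^*$ with subspaces
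\[
Y_1=\{(x,w)\mid x\in X_1,\ w-c^Tcx\in X_1^\perp\},\qquad Y_2=Z\oplus Z^\perp .
\]
Consider the form $\beta((x,w),(x',w'))=-\frac12(x^*w'+w^*x')$. It vanishes on
$Y_2$, and on $Y_1$ it equals $-(cx)^*(cx')$. So $t_1$ has a certificate with form
$\beta$, with $J_1=I$ and $J_2=\emptyset$, and with $c_1(x,w)=cx$ and $c_2=0$.

Now put $x=gd\in U_R$ and $w=g^*c^Tcx\in U^*_R$. For every $y\in U_R$ we have
\[
y^*w=(gy)^*c^Tcx .
\]
Taking $y\in X_1R$ shows that $w-c^Tcx\in X_1^\perp R$. Hence $(x,w)\in Y_1R$.
Taking $y\in X_2R$ gives $y^*w=0$, and taking $y=d$ gives $d^*w=a^*a=0$. Hence
$w\in Z^\perp R$. Also $x=d-(d-gd)\in ZR$. Therefore $(x,w)\in\Ker t_1$, and
Lemma~\ref{kernel} yields $a=cx=0$.
\end{proof}

Lemmas~\ref{regular} and~\ref{proper} show that $R$ is $*$-regular. This completes
the proof of the Amalgamation Theorem.

\begin{theorem}\label{main}
For every algebraically closed field $k$ of characteristic different from $2$,
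there is a nonzero $*$-regular $k$-algebra $R$ such that the modular ortholattice
$\Proj(R)$ has no state. Moreover, there is a simple, finitely generated modular
ortholattice with no state.
\end{theorem}

\begin{proof}
Let $V^1$ be the $\{1,2\}$-space $V$ of Section~\ref{space}, and let $V^2$ be the
same space with the labels $1$ and $2$ exchanged. Both are strongly anisotropic by
Proposition~\ref{strong}. Let $R$ be given by the Amalgamation Theorem. In $C_1$
the projection onto the line $Ke$ is $p_1$, and in $C_2$ it is $p_2$. A state $m$
on $\Proj(R)$ would restrict to states on $\Proj(C_1)$ and $\Proj(C_2)$.
Proposition~\ref{bound} would then give
\[
1=m(p_1)+m(p_2)\le\frac{26}{53}+\frac{26}{53}<1 .
\]

The conditions defining a state are closed conditions on the compact space
$[0,1]^{\Proj(R)}$, and each involves finitely many coordinates. So some finitely
generated subortholattice $L_0$ of $\Proj(R)$ has no state. By Zorn's lemma, $L_0$
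has a congruence that is maximal among those not identifying $0$ and $1$. The
quotient is simple, finitely generated and modular. A state on it would pull back
to $L_0$.
\end{proof}

\begin{corollary}
There is a modular lattice effect algebra $E$ which is Archimedean, homogeneous,
sharply dominating and meager-orthocomplete in the sense of \cite{NP}, and which
has no state. No morphism of effect algebras maps $E$ into a complete modular
ortholattice, an MV-effect algebra, or the effect algebra of a Hilbert space.
\end{corollary}

\begin{proof}
Take a modular ortholattice from Theorem~\ref{main}. Every lattice effect algebra
is homogeneous \cite{Je}. The other three properties hold because all elements are
sharp and $0$ is the only meager element. Each of the listed targets has a state,
and states pull back along morphisms.
\end{proof}

\begin{remark}
In the algebra of Theorem~\ref{main} we have $p_2R\cong(p_1R)^{216}$ and
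$p_1R\cong(p_2R)^{216}$, so $R$ is not directly finite. Some behaviour of this
kind is unavoidable, since a pseudo-rank function would restrict to a state. This
connects our question with Handelman's problem on the finiteness of $*$-regular
rings \cite[Problem 48]{Go}; see \cite{AM,He} for earlier work on it.

Failure of finiteness does not by itself remove the states, however. Suppose that
$\sum a_i^*a_i=0$ forces all $a_i=0$, as it does for rings of Hilbert space
operators. Then the projections generate a partially ordered group with order unit
$1$, and this group has a state \cite[Chapter 4]{Go2}. A stateless projection
lattice therefore needs an involution that is proper but not positive definite.
Here it is obtained by working over an algebraically closed field, with
certificates taking the place of positivity.
\end{remark}

\end{document}
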